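# Fractal basin boundaries of geodesic motion in Kundt spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that geodesics in polynomial vacuum Kundt waves of every degree $n\ge3$ are chaotic: the boundary between their escape basins has Hausdorff dimension larger than that of a hypersurface. This holds for timelike, null and spacelike geodesics of zero Killing energy, and for all negative energies if $n\le6$. We also prove that causal geodesics of positive energy are never trapped near the saddle of the wave profile, and that the scattering function on which the conjecture of chaos was originally based has only finitely many jumps.

## 1 Introduction

Geodesic chaos is known in many spacetimes, for example around pairs of black holes [1, 2]. Among exact gravitational waves it was first found by Podolský and Veselý [3] in non-homogeneous *pp*-waves. There the transverse motion decouples and is governed by the $n$-saddle potential, whose symbolic dynamics is due to Rod, Churchill and Pecelli [4–6]. Finer properties of the escape basins have recently been studied numerically [7].

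In the Kundt waves [8, 9] the transverse motion remains coupled to the other two coordinates. Podolský and Kofroň [10] integrated the geodesic equations numerically and found intricate basin boundaries at three levels of magnification. They conjectured that this structure continues to every level. A reduced type III problem was later explored, also numerically [11]. We know of no proof for either class.

Here we prove that the boundaries are indeed fractal to every level. The geodesics responsible converge to the saddle of the profile, bouncing infinitely often on ever smaller scales. They are not those computed in [10]: for that family we prove that the hierarchy terminates.

In section 2 we reduce the geodesic equations and state the two theorems. They are proved in sections 3 and 4.

## 2 Polynomial Kundt waves

The spacetimes of [10] are
$$ds^2=dx^2+dy^2-4x^2du\,dv+4(x^2v^2+xG)\,du^2,\qquad G=\lambda\,{\rm Re}\,(x-x_s+iy)^n,$$
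with $x>0$. We assume $n\ge3$, $\lambda\ne0$ and $x_s>0$. A constant rescaling gives $x_s=1$. The geodesic Hamiltonian is
$$\tfrac12\big[p_x^2+p_y^2-(p_up_v+v^2p_v^2)/x^2-Gp_v^2/x^3\big]=\tfrac12\epsilon ,$$
with $\epsilon=-1,0,1$ for timelike, null and spacelike geodesics. The Killing energy $E=-p_u$ is conserved. We discard geodesics with $u={\rm const}$. By the isometry $(u,v)\to(-u,-v)$ we may then assume $\dot u>0$, where the dot is the derivative with respect to the affine parameter $\tau$.

Let $\chi=1$ if $\lambda>0$ and $\chi=e^{i\pi/n}$ if $\lambda<0$. Put
$$z=re^{i\varphi}=\chi(x-1+iy),\qquad q=-p_v=2x^2\dot u,\qquad w=vp_v,$$
$$P=|\dot z|^2,\qquad g=|\lambda|q^2/x^3,\qquad \Gamma=g\,{\rm Re}\,z^n,\qquad Q=w^2+Eq .$$
Hamilton's equations become
$$\ddot z=\frac n2\,g\,\bar z^{\,n-1}-\frac\chi x\Big(\frac Q{x^2}+\frac32\Gamma\Big),\qquad \dot q=\frac{qw}{x^2},\qquad \dot w=-\frac{Eq}{2x^2}-\Gamma, \tag{1}$$
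$$P-\Gamma-Q/x^2=\epsilon . \tag{2}$$
In particular $\dot Q=-2w\Gamma$. For given $\epsilon$ and $E$, equation (2) defines a five-dimensional *shell* of data $(z,\dot z,q,w)$.

The $n$ escape channels lie in the sectors $S_j=\{|\varphi-2\pi j/n|\le\pi/n\}$. As in [10], we read off the outcome on a circle. A geodesic starting in $r<\rho$ has *outcome* $j$ if it first reaches $r=\rho$ in the interior of $S_j$. The *basin boundary* $\mathcal F_\rho$ is the set of data in the shell every neighbourhood of which contains two different outcomes.

**Theorem 1.** *Let $\epsilon\in\{-1,0,1\}$, and let either $E=0$, or $E<0$ and $n\le6$. There are $\rho_n,d_n>0$, depending only on $n$, with the following property. For $0<\rho\le\rho_n$ the shell contains a smooth arc such that every $C^1$ arc uniformly close to it meets $\mathcal F_\rho$ in a set of Hausdorff dimension at least $d_n$. Moreover,*
$$\dim_H\mathcal F_\rho\ \ge\ 4+d_n .$$

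**Theorem 2.** *Let $\Omega$ be a sufficiently small disc $r\le\rho$ or, for $n=8$, the region $\Omega_8=\{x\ge\frac12,\ r\le\frac32\}$. The following geodesics leave $\Omega$:*

*(a) all timelike and null geodesics with $E>0$;*

*(b) all timelike geodesics with $E\le0$ and $w<0$ initially.*

*Divide $\partial\Omega$ into finitely many arcs. Along a compact real-analytic curve of such initial data, the arc reached first changes only finitely many times.*

The scattering function of [10] is computed for $n=8$ in exactly the region $\Omega_8$. Its initial data form an analytic circle with $\epsilon=-1$, $v=1/x$ and $\dot u=1/(2x)$, so that $w=-1$. Each of them falls under (a) or (b). That function therefore has finitely many jumps.

## 3 Proof of chaos in polynomial Kundt waves

### 3.1 The choice of variables and initial data

Let $e=P-\Gamma=\epsilon+Q/x^2$. Where $e>0$, define
$$\ell=\Big(\frac eg\Big)^{1/n},\quad h=\frac1e,\quad \sigma=\frac{\ell w}{x^2\sqrt e},\quad Z=\frac z\ell,\quad V=\frac{\dot z}{\sqrt e},\quad dt=\frac{\sqrt e}{\ell}\,d\tau .$$
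Then $(Z,V)$ lies on the fixed three-manifold
$$M=\{|V|^2=1+{\rm Re}\,Z^n\},$$
and $x=1+\ell\,{\rm Re}(\bar\chi Z)$. With a prime for $d/dt$, equations (1) give $(\ln q)'=\sigma$ and
$$\begin{aligned}
(\ln x)'&=\ell\,{\rm Re}(\bar\chi V)/x,\\
(\ln e)'&=-2(1-\epsilon h)(\ln x)'-2\sigma\,{\rm Re}\,Z^n,\\
n(\ln\ell)'&=(\ln e)'-2\sigma+3(\ln x)',\\
Z'&=V-Z(\ln\ell)',\\
V'&=\tfrac n2\bar Z^{n-1}-\tfrac12V(\ln e)'-\tfrac{\chi\ell}x\big(1-\epsilon h+\tfrac32{\rm Re}\,Z^n\big),\\
\sigma'&=\sigma\big(\ln\tfrac{\ell}{x^2\sqrt e}\big)'+\tfrac12\sigma^2-\tfrac{\ell^2}{x^2}\big(\tfrac12(1-\epsilon h)+{\rm Re}\,Z^n\big).
\end{aligned}\tag{3}$$
This is a closed system for $(Z,V,\ell,\sigma,h)$. It contains neither $E$ nor $|\lambda|$, and it extends analytically to $\ell=\sigma=h=0$. There it reduces to the $n$-saddle
$$Z''=\tfrac n2\bar Z^{n-1},\qquad |Z'|^2=1+{\rm Re}\,Z^n. \tag{4}$$

For $E\le0$ we may prescribe $(Z,V)\in M$ and small $\ell,h>0$ freely. Then $e=g\ell^n$ determines $q$, and (2) determines $w>0$. We have
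$$\sigma^2=\ell^2(1-\epsilon h)/x^2+|E|\,qh\,\ell^2/x^4, \tag{5}$$
and $qh=O(h^{1/2})$ for fixed $\ell$. Taking first $\ell$ and then $h$ small, we can therefore make $\ell,\sigma,h$ as small as we wish over any compact subset of $M$.

### 3.2 The limiting motion

Chaos in (4) is classical [4–6]. We need it in a form which involves the escape basins and survives time-dependent perturbations, so we give a complete proof.

In sections 3.2–3.4 we write $Z=re^{i\varphi}=\xi+i\eta$. The angular momentum $L=r^2\varphi'$ obeys $L'=-\frac n2r^n\sin n\varphi$. *Ray* $k$ is $\varphi=k\pi/n$, with $k$ taken modulo $2n$. Even rays are the axes of the sectors, and odd rays are the *ridges* between them. Consecutive rays bound a *half-sector*. The $n$ lines formed by the rays are invariant. Orbits along them are called *straight*, and all other orbits meet them transversally.

Let $\Delta$ be the polygon ${\rm Re}(Ze^{-2\pi ij/n})\le X$, $j=1,\dots,n$, with $X$ large. Since $\cos n\varphi\ge-r^{-n}$ on $M$, points of $S_0$ with $\xi\ge X$ have $|\varphi|<\pi/(2n-1)$. Hence $\xi''\ge c\,\xi^{n-1}$ there, with $c>0$.

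The McGehee-type variables [12] $\nu=r'/r^{n/2}$, $\omega=r\varphi'/r^{n/2}$, $d\varsigma=r^{n/2-1}dt$ satisfy $\nu^2+\omega^2=\cos n\varphi+r^{-n}$ and
$$\varphi_\varsigma=\omega,\qquad \omega_\varsigma=-(1+\tfrac n2)\nu\omega-\tfrac n2\sin n\varphi,\qquad \nu_\varsigma=\omega^2+\tfrac n2(\cos n\varphi-\nu^2). \tag{6}$$
The first lemma describes the channels (compare [3, 13]).

**Lemma 1.** *(i) An orbit which leaves $\Delta$ in $S_j$ stays in $S_j$, with $r\to\infty$ and $(\varphi,\nu,\omega)\to(2\pi j/n,1,0)$. We say that it escapes through channel $j$. The basin $B_j\subset M$ of such orbits is open.*

*(ii) Suppose that $r'>0$ and $L^2\le r^{n+2}\cos n\varphi$ at some time, or that the orbit leaves the origin in a direction $\psi$ with $\cos n\psi\ge0$. Then $r'\ge1$ from then on, and the orbit escapes without leaving its sector.*

*Proof.* (i) Take $j=0$. The conditions $\xi>X$, $\xi'>0$ are open and persist, and they imply $\xi\to\infty$ at a finite $t$. Now
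$$\nu_\varsigma=(1+\tfrac n2)\omega^2-\tfrac n2r^{-n},\qquad \int r^{-n}d\varsigma=\int r^{-1-n/2}dt<\infty .$$
As $\nu$ is bounded, it converges and $\int\omega^2d\varsigma<\infty$. The limit set thus has $\omega=0$, $\varphi=0$ and $\nu=\pm1$. The sign is positive because $r\to\infty$.

(ii) The function $H=\omega^2+1-\cos n\varphi$ satisfies $H_\varsigma=-(n+2)\nu\omega^2$ and $\nu^2=1-H+r^{-n}$. So the conditions $\nu>0$, $H\le1$ persist, and they imply $r'\ge1$ and $\cos n\varphi\ge0$. The first hypothesis is exactly these conditions. Under the second, $H$ decreases from the limiting value $1-\cos n\psi\le1$. ∎

The *word* of a point of $M$ whose position is off the rays is the sequence of rays which its orbit crosses for $t>0$. The word ends if the orbit visits the origin. A *run* is a sequence of $n$ consecutive rays, in increasing or decreasing order.

**Lemma 2.** *(i) For some $T_0$, no orbit stays for a time $T_0$ in the intersection of $\Delta$ with a closed half-sector. If an orbit never visits the origin, its word is infinite. If it also escapes, its word is eventually constant.*

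*(ii) Any finite initial part of a word is shared by all nearby points. If a word ends after $j$ letters, each nearby word either ends there too or continues with a run.*

*Proof.* (i) Otherwise, by compactness, a complete orbit would stay in $\Delta\cap\{0\le\varphi\le\pi/n\}$. There $\eta''=-\frac n2r^{n-1}\sin(n-1)\varphi$ is negative unless $\eta=0$. A bounded concave function on $\mathbb R$ is constant, so the orbit would lie on the axis, where no orbit is bounded.

Along an escaping orbit, (6) is a linear second-order equation for $\varphi-2\pi j/n$. Its characteristic polynomial tends to $s^2+(1+\frac n2)s+\frac12n^2$, whose roots are not real. So the axis is crossed infinitely often.

(ii) The first statement is transversality. Near a visit to the origin the velocity is almost constant and transversal to all $n$ lines. A nearby orbit which misses the origin crosses each line exactly once on its way to the opposite half-sector. ∎

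The next statement is a topological horseshoe, in the sense of stretching along paths [14, 15].

**Proposition 3.** *There are a number $T$ and finitely many triples $(N,N_0,N_1)$ of bounded open subsets of $M$, with compact subsets $K\subset N$, $K_0\subset N_0$, $K_1\subset N_1$, as follows.*

- *The sets $N_0,N_1$ lie in $N$, and their closures lie in two different basins.*
- *There exists a* crossing, *that is, a path in $N$ joining $N_0$ to $N_1$.*
- *Every crossing has three disjoint subpaths, each of which is carried by the flow (4) onto a path in $K$ joining $K_0$ to $K_1$, for some triple. The time of flight is continuous along the subpath and lies in $[1,T]$, and the orbits stay in $\Delta$ meanwhile.*

### 3.3 Stretching for odd $n$

Let $n=2m+1$. Like Rod [4], we exploit the winding of orbits about a channel axis.

Fix $T_1>1+T_0+{\rm diam}\,\Delta$. Let $K^*$ consist of the points with $-\pi/n<\varphi<0$ and $\eta'=0$ whose orbit was in $S_0\cap\Delta$ during the preceding time $T_1$, and whose word is of one of three types:

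- it is empty (the subset $K_0^*$);
- it is the single letter $0$ (the subset $K_1^*$);
- it begins with $0,1$.

These sets are compact. Indeed, the orbit of a limit point is not straight, because $T_1>T_0$. So the point is not on the axis. Nor is it on the ridge $-1$, for then nearby words would begin with $-1$. Lemma 2(ii) now shows that $K^*$, $K_0^*$ and $K_1^*$ are closed. Their positions are interior to $\Delta$ by Lemma 1(i).

An orbit from $K_0^*\cup K_1^*$ reaches the origin in some direction $\psi$, after a time at least $T_1$ in $\Delta$. Lemma 1(ii), applied backwards, gives $\cos n(\psi+\pi)<0$. Since $n$ is odd, $\cos n\psi>0$, and the orbit escapes at once. It does so through channel $m$ for $K_0^*$ and through channel $m+1$ for $K_1^*$. Consequently, points of the third type close to $K_0^*$ and to $K_1^*$ escape with the respective words
$$\mathsf a=0,1,\dots,2m-1,\,2m,\,2m,\dots\qquad \mathsf b=0,1,\dots,2m+1,\,2m+2,\,2m+2,\dots$$

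For small $\delta>0$, let $K$ be the part of $K^*$ at distance at least $\delta$ from $K_0^*\cup K_1^*$. Let $K_i$ be the part of $K$ at distance exactly $\delta$ from $K_i^*$. Any path in $K^*$ joining $K_0^*$ to $K_1^*$ contains a path in $K$ joining $K_0$ to $K_1$.

Choose a neighbourhood $N$ of $K$, lying over the interior of $\Delta$, in which all words begin with $0,1$. Choose neighbourhoods $N_0,N_1\subset N$ of $K_0,K_1$ whose closures consist of escaping points with the words $\mathsf a,\mathsf b$. Our triples are the images of this one under the rotations and reflections of (4).

Consider a crossing with parameter $s\in[0,1]$, starting in $N_0$. Let $\pi_k$ be the word $0,1,\dots,2m-1$ followed by $k$ letters $2m$. Let $J_k$ be the open set of those $s$ whose word begins with $\pi_k$. For $k\ge2$ we have $0\in J_k$ and $1\notin J_k$.

At a boundary point of $J_k$ the word ends before $\pi_k$ is complete, and nearby words in $J_k$ continue with a run. This run cannot start at the first letter, by the choice of $N$, and it contains no repeated letter. So it starts at the last letter of $\pi_k$. The word at a boundary point of $J_k$ is therefore exactly $\pi_{k-1}$.

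Let $s_k$ be the first boundary point of $J_k$, so that $s_{k+1}<s_k$. Let $\tilde s_k$ be the last boundary point of $J_{k+1}$ before $s_k$. The word is $\pi_k$ at $\tilde s_k$ and $\pi_{k-1}$ at $s_k$. In between it is $\pi_k$ followed by a ridge or by nothing.

All these orbits leave $S_m$, and so they stay in $\Delta$ until then. Since $\eta''/\eta$ is bounded on $\Delta$, successive crossings of an axis are separated by a minimal time. Hence for $k\ge k_0$, with $k_0$ independent of the path, the orbits have spent a time $T_1$ in $S_m$ by their $(k-1)$th crossing of its axis.

Follow each of them to the next maximum of its distance from that axis. This point is continuous in $s$, by strict concavity, and is reached within a time $(n+k)T_0$. We obtain a path in a copy of $K^*$ joining $K_1^*$ to $K_0^*$. The values $k=k_0,\ k_0+2,\ k_0+4$ give the three disjoint subpaths.

It remains to find one crossing. The part of $M$ over an open half-sector of $S_0$ inside $\Delta$ is connected. It contains a point with word $0,0,0,\dots$ and a point whose word begins with a ridge. Join them by a path, and repeat the argument with $\pi_k$ consisting of $k$ letters $0$. ∎

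### 3.4 Stretching for even $n$

Rotate the plane by $\pi/n$, so that
$$Z''=-\tfrac n2\bar Z^{n-1},\qquad |Z'|^2=1-{\rm Re}\,Z^n,\qquad Z=\xi+i\eta=re^{i\vartheta}.$$
The channel axes are now at odd multiples of $\pi/n$. The real axis carries a periodic orbit $\gamma$. Its normal variational equation is $\delta\eta''=\frac12n(n-1)\xi^{n-2}\delta\eta$, with a non-negative coefficient. So $\gamma$ is hyperbolic with positive multipliers, and its unstable solution has no zero. The two branches of its unstable manifold $W^u$ are exchanged by $\eta\to-\eta$.

**Step 1: a convex neighbourhood of $\gamma$.** Put
$$a_n=\sin\frac\pi n\ge\frac{2\sqrt2}n,\qquad f=\frac\eta{2-r^2},\qquad f_*=\frac27a_n .$$
Let $\Lambda$ be the part of $M$ where $r^2<2$ and $|f|\le f_*$. We claim that, along an orbit in $\Lambda$, each critical point of $|f|$ with $f\ne0$ is a non-degenerate minimum.

By symmetry take $0<\vartheta\le\pi/2$, and let $f_0$ be the critical value. Differentiating $r^2+\eta/f_0$ twice shows that $f''$ has the sign of
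$$\Phi=1-(1+\tfrac n2)r^n\cos n\vartheta+\tfrac n4(2-r^2)r^{n-2}\,\frac{\sin(n-1)\vartheta}{\sin\vartheta}.$$
In $\Lambda$ we have $r\sin\vartheta\le\frac27(2-r^2)a_n$. If $r^2\ge\frac65$, this gives $\sin\vartheta<\frac14a_n$, hence $\vartheta<\pi/4n$ and $r^n\cos n\vartheta>1$, which is impossible on $M$. So $r^2<\frac65$, and $\Lambda$ is compact. There are three cases.

- For $\vartheta\le\pi/2n$, the inequality $\tan n\vartheta\ge n\tan\vartheta$ gives $\sin(n-1)\vartheta\ge(n-1)\sin\vartheta\cos n\vartheta$. Hence
$$\Phi\ge|Z'|^2+\tfrac n4r^{n-2}\cos n\vartheta\,\big[2(n-1)-(n+1)r^2\big]>0 .$$
- For $\pi/2n\le\vartheta\le\pi/n$, all terms are non-negative and $\Phi\ge1$.
- For $\vartheta\ge\pi/n$ we have $r\le\frac12$, and
$$\Phi\ge1-(1+\tfrac n2)2^{-n}-n^22^{-n}/\sqrt2\ \ge\ 1-\tfrac3{16}-\tfrac1{\sqrt2}>0 .$$

This proves the claim. Orbits from the interior therefore leave $\Lambda$ transversally. Also $|f|$ can have no positive maximum on the set of complete orbits in $\Lambda$, so this set is $\gamma$.

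**Step 2: $W^u$ contains an escaping orbit.** The point $Z_*=\frac12e^{i\pi/n}$ has $f=f_*$ and $\eta_*=\frac12a_n$. Consider the orbits through it with velocity direction $\psi\in[0,\pi/n]$.

They all escape through the channel at $\vartheta=\pi/n$. For $\psi=\pi/n$ this is clear. Otherwise $L<0$ and $L^2\le\eta_*^2(1+2^{-n})$ initially. While $\pi/2n\le\vartheta\le\pi/n$ we have $\eta''>0$, so that $\eta\ge\eta_*$. Also $d(L^2)/d\vartheta=nr^{n+2}\sin n\vartheta$. If $L$ stayed negative until $\vartheta=\pi/2n$, we would get
$$1+2^{-n}\ \ge\ n\eta_*^n\int_{\pi/2n}^{\pi/n}\frac{\sin n\vartheta}{\sin^{n+2}\vartheta}\,d\vartheta\ \ge\ \frac n{n+1}\cos^n\frac\pi{2n}\,\cot\frac\pi{2n}\ >\ 1.3,$$
which is false. Here we used the primitive $-\sin\big((n+1)\vartheta\big)/[(n+1)\sin^{n+1}\vartheta]$. So $L$ vanishes earlier, at a point where $\eta'>0$ and hence $r'>0$. Lemma 1(ii) applies there.

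Now follow the same orbits backwards, which takes them into $\Lambda$. For $\psi=\pi/n$ the orbit leaves through $f=-f_*$. We show that for $\psi=0$ it leaves through $f=f_*$.

Along any orbit the direction of the velocity obeys $d\psi=d({\rm Im}\,Z^n)/(2|Z'|^2)$. In the part of $\Lambda$ with $\pi/n\le\vartheta\le\pi-\pi/n$ we have $r\le\frac12$, and therefore
$$|d\psi-\tfrac12d\,{\rm Im}\,Z^n|\le\tfrac{16}{15}\,n4^{-n}|dZ| .$$
As long as $|\psi|\le a_n/12$, the path there has length below $1.01$. Thus
$$|\psi|\le2^{-n-1}+1.1\,n4^{-n}<a_n/12 ,$$
so the bound persists, and $\eta\ge0.41a_n$.

Unless it has already left through $f=f_*$, the orbit reaches $\vartheta=\pi-\pi/n$ with $r\ge0.41$. Per unit length travelled backwards, $r$ grows there by at least $0.66$. Hence
$$(2-r^2)^2df=(2-r^2)\,d\eta+2\eta r\,dr\ \ge\ a_n\big(-\tfrac16+2\cdot0.41^2\cdot0.66\big)|dZ|>0 .$$
By step 1, $f$ goes on increasing until it reaches $f_*$.

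The two ways of leaving $\Lambda$ define disjoint non-empty open subsets of $[0,\pi/n]$. As in Ważewski's principle [16], some orbit never leaves backwards. It lies on $W^u$, and it escapes. Its mirror image lies on the other branch and escapes through a different channel.

**Step 3: $W^u$ crosses the stable manifold $W^s$.** Let $\mathcal P$ be the return map near $\gamma$ on the section $\xi=\frac12$, $\xi'>0$. Let $p(s)$ parametrize analytically one half of its local unstable curve.

Suppose the orbit of some $p(s)$ visits the origin. Near that visit use the section ${\rm Re}(\bar ZZ')=0$, with coordinates $(\psi,L)$. In it $W^u$ traces a regular analytic arc. We claim that for some such visit $L(s)$ changes sign or vanishes identically.

Otherwise the zeros of $L(s)$ are isolated, and the same run occurs on both sides of each. Insert this run also at the zero, and let the word continue. By Lemma 2, every $p(s)$ then has an infinite word, and each letter is locally constant in $s$. So all these words agree. But the word of an escaping point $p$ changes letter finitely many times, and that of $\mathcal P^{-1}p$ does so more often. This proves the claim.

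The map $(Z,Z')\to(-Z,Z')$ reverses time and preserves $\gamma$. On our section it acts as $(\psi,L)\to(\psi,-L)$. So the mirror image of the arc lies on $W^s$. The two arcs either cross topologically or coincide. For a graph over $\psi$ this follows from the claim. For a graph $\psi=F(L)$ it follows because $F(L)-F(-L)$ is odd and analytic.

Suppose that they coincide. On the two branches concerned, choose closed curves $C^u$ and $C^s$ near $\gamma$ which meet each orbit once. Take a maximal open arc $I\subset C^u$ of orbits which reach $C^s$ with a continuous time of flight. By step 2, $I\ne C^u$.

The transition $I\to C^s$ is injective, so it covers an arc at most once. The symplectic form vanishes on the surface swept out. By Stokes' theorem, the actions $\int|Z'|^2dt$ of the connecting segments differ only by integrals along arcs of $C^u$ and $C^s$. They are therefore bounded. The segments stay in $\Delta$, and the flow has no equilibrium, so their durations are bounded too.

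The orbit at an end of $I$ thus reaches $C^s$ as well. By analyticity so do all nearby orbits, contrary to maximality. Hence the arcs cross.

**Step 4: stretching.** This is the standard consequence of a topological crossing [17]. Take Hartman–Grobman coordinates in which $\mathcal P(a,b)=(\mu a,b/\mu)$, with $\mu>1$. By step 2, there are small $a_-<0<a_+$ and $\delta<\frac12|a_\pm|$ such that the closed squares of half-side $\delta$ about $(a_\pm,0)$ lie in different basins.

Let $N,N_0,N_1$ be short flow tubes through the rectangle $(a_--\delta,a_++\delta)\times(-\delta,\delta)$ and through the two open squares. Let $K=[a_-,a_+]\times[-\delta/2,\delta/2]$, with vertical sides $K_0,K_1$.

By step 3, the flow carries some compact segment $\alpha\subset(a_-/2,a_+/2)\setminus\{0\}$ of the $a$-axis onto an arc in the rectangle with ends on opposite sides of $a=0$. We may take $\alpha$ so short that $\alpha$, $\alpha/\mu$ and $\alpha/\mu^2$ are disjoint.

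Project any crossing along the flow to the section. Under $\mathcal P^j$ a piece of it becomes a path from $a=a_-/2$ to $a=a_+/2$ with $|b|\le\delta\mu^{-j}$. For a fixed large $j$, this path has three disjoint subpaths running close to the three segments. Each returns as a path whose ends are at a definite distance on opposite sides of $a=0$. A fixed number of further iterates stretches a piece of it across $K$. All times are bounded independently of the crossing. This completes the proof of Proposition 3. ∎

### 3.5 The geodesics

We return to (1) and (3), with $r=|z|$. The next lemma shows that the approximation by (4) remains valid for all time. It is the only place, apart from the choice of initial data, where the hypothesis on $E$ and $n$ is used.

**Lemma 4.** *Let $E=0$, or let $E<0$ and $n\le6$. Given $R$ and $\delta$, there is $\delta_0>0$ such that, if $0<\ell,\sigma,h<\delta_0$ initially, then $0<\ell,\sigma,h<\delta$ for as long as $|Z|\le R$.*

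*Proof.* We work while $|Z|\le R$ and $\ell,\sigma,h$ are small. All constants depend only on $n$ and $R$. By (5), $\sigma\ge\ell/2$, so $w>0$ and $q$ increases. Put
$$\beta=\frac4{n+2},\qquad D={\rm Re}(\bar z\dot z),\qquad J=q^{-\beta}(Q+\beta wD).$$
Since $D=O(\ell\sqrt e)$ and $wD=O(\sigma e)$, we have $J=q^{-\beta}e\,[1+O(\ell+\sigma+h)]$. Equations (1) and (2) give
$$\dot D=\frac Q{x^2}+\epsilon+\frac2\beta\Gamma+O(\ell e),\qquad \dot w=\frac{w^2-Q}{2x^2}-\Gamma .$$
Using $\dot Q=-2w\Gamma$, we find that the leading terms of $\dot J$ cancel:
$$q^\beta\dot J=\beta w\epsilon+O(\ell ew)+\beta D\Big[\big(\tfrac12-\beta\big)\frac{w^2}{x^2}+O(e)\Big].$$
Now $\dot q/q=w/x^2$ and $D/w=O(\ell^2/\sigma)=O(\ell)$. Hence
$$\frac{d\ln J}{d\ln q}=O\big(h+\ell+|n-6|\,\sigma\big). \tag{7}$$

Let $s=q/q(0)\ge1$. While $J/J(0)\in[\frac12,2]$, the relation $e=g\ell^n$ and (5) give
$$h\asymp h(0)s^{-\beta},\qquad \ell\asymp\ell(0)s^{-\beta/2},\qquad \sigma^2\le C\sigma(0)^2\big(s^{-\beta}+s^{(n-6)/(n+2)}\big). \tag{8}$$
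The last term is absent if $E=0$. In all the allowed cases $\ell,\sigma,h$ are thus $O(\delta_0)$, and the right-hand side of (7) is $O(\delta_0s^{-c})$ with $c>0$. Integration gives $\ln(J/J(0))=O(\delta_0)$. For small $\delta_0$ the assumed bounds therefore never fail. ∎

**Lemma 5.** *There is $\rho_n>0$ with the following property. For $\rho\le\rho_n$ and a compact set $\mathcal C\subset B_j$, there is $\delta>0$ such that every geodesic starting with $(Z,V)\in\mathcal C$ and $0<\ell,\sigma,h<\delta$ has outcome $j$.*

*Proof.* Put $\kappa=1/(gr^n)$ and
$$\nu=\sqrt\kappa\,\dot r,\qquad \omega=\sqrt\kappa\,r\dot\varphi,\qquad \mu=\sqrt\kappa\,rw/x^2,\qquad d\varsigma=d\tau/(r\sqrt\kappa).$$
Then $\varphi,\nu,\omega$ are the quantities of Lemma 1 computed from $(Z,V)$, while $\mu=\sigma|Z|^{1-n/2}$ and $\kappa=h|Z|^{-n}$.

On bounded sets of these variables, and up to terms $O(r)$, equations (1) and (2) yield the system (6) with $-\mu\omega$ added to $\omega_\varsigma$ and $-\mu\nu$ added to $\nu_\varsigma$, together with
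$$\mu_\varsigma=-(\tfrac n2-1)\nu\mu-\tfrac12\mu^2,\qquad \kappa_\varsigma=-(n\nu+2\mu)\kappa .$$
Without the $O(r)$ terms, $(\varphi,\nu,\omega,\mu,\kappa)=(2\pi j/n,1,0,0,0)$ is a linearly stable equilibrium. A small Lyapunov ellipsoid around it is therefore forward invariant while $r\le\rho_n$, for a suitable $\rho_n$. Inside it $r_\varsigma=\nu r>r/2$, so the geodesic reaches $r=\rho$ in the interior of $S_j$.

By Lemma 1(i), compactness and continuous dependence in (3), the geodesic enters the ellipsoid while $r=\ell|Z|<\rho$, if $\delta$ is small. ∎

### 3.6 The fractal structure of the basin boundary

We can now prove Theorem 1. Let $R=1+\max_\Delta|Z|$. Enlarge the closures of all the sets $N_0,N_1$ slightly, to compact subsets of their basins. Choose $\delta$ so small that:

- $2\delta(R+1)<\rho$, and Lemma 5 holds for the enlarged sets with $2\delta$;
- for $\ell,\sigma,h<\delta$, solutions of (3) stay so close to the segments in Proposition 3 that they remain in $|Z|<R$ and arrive in $N,N_0,N_1$ when those arrive in $K,K_0,K_1$.

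Take $\delta_0\le\delta$ from Lemma 4. By section 3.1, the shell contains a smooth arc which projects to a crossing and has $0<\ell,\sigma,h<\delta_0$. These conditions are open. Consider any $C^1$ arc satisfying them, with parameter $s\in[0,1]$.

Say that a closed interval $I\subset[0,1]$ has *level* $k$ if there is a continuous function $t_I:I\to[k,kT]$ such that each geodesic stays in $|Z|\le R$ up to the time $t_I(s)$, and the points $(Z,V)$ reached form a crossing. The whole interval has level $0$. By Lemma 4 and Proposition 3, every interval of level $k$ contains three disjoint intervals of level $k+1$. By Lemma 5, the two ends of each such interval have different outcomes.

These intervals cannot be too short. Let $C$ be a Lipschitz constant of (3) on a fixed neighbourhood of the set $|Z|\le R+1$, $\ell=\sigma=h=0$. It depends only on $n$. There is $c>0$ such that
$$|I|\ge c\,e^{-CkT} \tag{9}$$
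for every interval of level $k$. Otherwise, by Gronwall's inequality, the geodesic from one end would follow that from the other into the same enlarged set, and both would have the same outcome.

At every step keep the two outer subintervals. They are separated by the middle one, which obeys (9). Each infinite binary sequence now determines a nested sequence of intervals. The intersections are disjoint, so all but countably many are single points. Every such point lies in $\mathcal F_\rho$, since the ends of the nested intervals converge to it.

Map each of these points to the number in $[0,1]$ with the corresponding binary expansion. By (9), this map is Hölder continuous with exponent
$$d_n=\frac{\ln2}{CT}.$$
Its image omits only countably many numbers. The points therefore form a set of Hausdorff dimension at least $d_n$.

Finally, a tubular neighbourhood of the original arc is fibred by such arcs over a four-dimensional ball. For a Lipschitz map $F$ to $\mathbb R^4$ and any set $A$, Eilenberg's inequality [18, 2.10.25] states that
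$$\int^*\mathcal H^d\big(A\cap F^{-1}(y)\big)\,dy\le{\rm const}\cdot\mathcal H^{d+4}(A).$$
Applying it for every $d<d_n$ gives $\dim_H\mathcal F_\rho\ge4+d_n$. ∎

The geodesics of this Cantor set stay in $|Z|\le R$ for all $t\ge0$. By (8), $q\to\infty$ and $r\to0$ along them, and $w^2\asymp q^\beta+|E|q$. Thus $\tau=\int x^2\,dq/(qw)$ stays finite, while $u=\int dq/(2w)$ diverges. Infinitely many bounces take a finite affine time but an infinite retarded time.

## 4 Geodesics which are not trapped

We now prove Theorem 2. Put $\theta=1-1/x$, $W=w/x$, $A=Eq/x^2$ and $D={\rm Re}(\bar z\dot z)$. Eliminating $\Gamma$ from (1) by (2), we get the exact identities
$$\dot D=\big(1+\tfrac n2-\tfrac32\theta\big)P-\tfrac12(n-3\theta)\epsilon-\tfrac12(n-\theta)(W^2+A),\qquad \dot w=-P+\epsilon+W^2+\tfrac12A. \tag{10}$$

### 4.1 Positive energy

For constants $k$ and $p$, let $F_p=q^{-p}(D+kw)$. Then (10) gives
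$$-q^p\dot F_p=c_1P-(c_1+1)\epsilon+c_2A+\big[c_2+(p-\tfrac12)k\big]W^2+pWD/x,$$
$$c_1=k-1-\tfrac n2+\tfrac32\theta,\qquad c_2=\tfrac12(n-\theta-k).$$
We choose $k$ so that, throughout $\Omega$,
$$c_1>0,\qquad 0<c_2\le k/6,\qquad 16c_1c_2>r^2/x^2. \tag{11}$$
On a small disc, $k=(3n+2)/4$ works.

On $\Omega_8$ take $k=29/4$. There $-1\le\theta\le\frac35$, $c_1=\frac94+\frac32\theta$ and $c_2=\frac38-\frac12\theta$, so the first two conditions hold. Also $r^2/x^2\le\frac94(1-\theta)^2$. The concave function $16c_1c_2-\frac94(1-\theta)^2$ takes the values $1.5$ and $3.42$ at the ends of the interval, which gives the third.

Let $E>0$, $\epsilon\le0$ and $Y^2=P+W^2+A-\epsilon$. Below, $c$ and $C$ denote positive constants. Since $|D|\le r\sqrt P$, conditions (11) imply
$$\dot F_p\le-c\,q^{-p}Y^2\qquad\text{for }p=\tfrac12\text{ and }p=1. \tag{12}$$

Suppose that a geodesic stays in $\Omega$ for its whole future. We first show that $Y\le Cq$.

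If not, $q/Y\to0$ along a sequence of times. At each of them rescale the affine parameter so that $Y=1$. Treat $Eq$ as a separate unknown, which obeys the same linear equation as $q$. A subsequence of the rescaled solutions converges to a solution of (1) with $g=0$, $A\ge0$, $\epsilon\le0$ and $Y(0)=1$, which stays in $\Omega$.

For this limit $Q$ is constant, so it exists for all $\tau\ge0$. It satisfies $\ddot y=0$ and $\frac{d^2}{d\tau^2}(x^2/2)=\epsilon-\dot y^2$. Boundedness forces $\dot y=0$, then $\epsilon=0$, and then $\dot x=0$. By (2), $Q=0$ and so $Y=0$, a contradiction.

Next we show that $\int Y\,d\tau<\infty$. There are two cases.

- If $D+kw\ge0$ at all times, (12) gives $\int q^{-1/2}Y^2d\tau<\infty$. We also have $Y\ge\sqrt A\ge c\sqrt q$.
- Otherwise $F_1\le-c$ from some time on, and so $Y\ge cq$. As $|F_1|\le CY/q$ is bounded, (12) gives $\int q^{-1}Y^2d\tau<\infty$.

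In both cases the assertion follows.

Since $|\dot q/q|\le CY$, the function $q$ tends to a positive limit. Hence $Y$ is bounded above and away from zero. The range of $\tau$ is then finite while all the variables stay bounded, so the geodesic can be continued. This contradiction proves (a).

### 4.2 Non-positive energy

Under the hypotheses of (b), equation (10) gives
$$q\,\frac d{d\tau}\frac wq=-P-1+\tfrac12A<0 .$$
So $w/q\le-c$, and $\dot q\le-cq^2$ in $\Omega$. If the geodesic stayed in $\Omega$, then $\dot w$ would be bounded by (1). The solution would exist for all $\tau\ge0$, with $q\to0$. But then $\ddot x=-(P+1)/x+O(q^2)$ is eventually below a negative constant, which is impossible in $\Omega$.

### 4.3 The scattering function

Let the initial data depend analytically on a parameter $s$ in a compact interval. The geodesic for a given $s_0$ is outside the closed set $\Omega$ at some time $\tau_0$. So are those for $s$ in a closed interval $I$ around $s_0$, and $z(s,\tau)$ is analytic on a neighbourhood of $I\times[0,\tau_0]$.

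The set of $s\in I$ for which a given arc of $\partial\Omega$ is reached first is defined by a first-order formula in polynomials and analytic functions restricted to compact boxes. Every subset of $\mathbb R$ so defined is a finite union of points and intervals [19]. Finitely many intervals $I$ cover the parameter range, which completes the proof. ∎

## 5 Conclusions

Geodesic motion in polynomial Kundt waves with $x_s>0$ is chaotic for every degree $n\ge3$ and every causal character. The basin boundaries are fractal to an arbitrary level, as conjectured in [10], and their dimension exceeds that of a hypersurface. For $n\le6$ this occurs at every $E\le0$, and for larger $n$ we have proved it at $E=0$.

Some restriction on the energy is necessary. Causal geodesics with $E>0$ cannot remain near the saddle, and the structure seen in the computations of [10] is a finite hierarchy.

We have not decided the case $E<0$, $n\ge7$, in which the bound (8) on $\sigma$ grows. The waves with $x_s\le0$ or $n=2$, trapping close to the envelope $x=0$, and the exact value of the dimension also remain open.
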